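\documentclass[a4paper,prd,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath,slashed}
\begin{document}

\title{Lepton Flavour Violation from a Singly-Charged Scalar Singlet at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A singly charged $SU(2)_L$ singlet scalar $\phi^\pm$ ties violations of lepton flavour universality to lepton flavour violating rates. These rates have so far been predicted at one loop. We show that the one-loop term is not the dominant one in $\mu\to e$ conversion. Two-loop electroweak box diagrams carry a double logarithm and add coherently over protons and neutrons, and we calculate them exactly in the scalar mass. The ratio of conversion in aluminium to $\mu\to e\gamma$, a constant $2\times10^{-4}$ at one loop, becomes $0.005$, $0.03$ and $0.2$ for $m_\phi=0.3$, $1$ and $10$~TeV. Mu2e and COMET will therefore exceed the final sensitivity of MEG~II to this model by a factor between about 5 and 200, and the ratio measures $m_\phi$. We also obtain the two-loop logarithms in $\ell\to\ell'\gamma$, which lower the predicted ${\rm Br}[\tau\to e\gamma]$ by $8\%$.
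\end{abstract}

\maketitle

\section{Introduction}

Searches for lepton flavour violation (LFV) with muons are about to improve by several orders of magnitude. MEG~II has reached ${\rm Br}[\mu\to e\gamma]<1.5\times10^{-13}$~\cite{MEG} and aims at $6\times10^{-14}$, while Mu2e and COMET aim at $6\times10^{-17}$ for $\mu\to e$ conversion in aluminium~\cite{Review}. One of their simplest targets is the singly charged scalar singlet of radiative neutrino mass models~\cite{ZeeBabu}. Crivellin, Kirk, Manzari and Panizzi~\cite{CKMP} showed that it can address the Cabibbo Angle Anomaly together with hints of lepton flavour universality (LFU) violation in $\tau$ decays. They also predicted the accompanying LFV rates at one loop. Felkl, Herrero-Garc\'ia and Schmidt~\cite{FHS} added the constraint from neutrino masses and the dipole term in conversion. Both analyses describe conversion by photon exchange alone, so that the coupling to neutrons vanishes.

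Photon exchange is, however, unusually weak here. The light fermion in the loop is a neutrino, so the logarithmic enhancement known for doubly charged scalars~\cite{RS} is missing, and the one-loop electroweak logarithms cancel~\cite{BBF}. Davidson and Gorbahn~\cite{DG} noted that neutrino operators which avoid LFV at one loop should induce it at order $\alpha^2\ln^2$. Two-loop operator mixing in LFV was classified in Refs.~\cite{AD,EFGP}, and one-loop running was included numerically for $R$-parity violating supersymmetry in Ref.~\cite{RPV}. For a neutral neutrinophilic scalar, the order of magnitude of a two-loop $W$ box was estimated in Ref.~\cite{ZZ}.

To our knowledge, the two-loop amplitude for $\phi^\pm$ has not been calculated, and its dominance has not been noticed. Its leading logarithm is implicit in the known renormalisation group equations (RGEs)~\cite{AJMT}, which gives us a check. That logarithm supplies only $41\%$ of the box amplitude at $300$~GeV and $64\%$ at 1~TeV, so the full calculation is needed. We state the results in Sec.~\ref{Model}, apply them in Sec.~\ref{Pheno} and derive them in the appendices.

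\section{Model and Observables}
\label{Model}

The interaction is that of Ref.~\cite{CKMP},
\begin{equation}
\mathcal L=\mathcal L_{\rm SM}-\left(\tfrac12\lambda_{ij}\,\bar L^c_{a,i}\,\varepsilon_{ab}\,L_{b,j}\,\phi^++{\rm h.c.}\right),\qquad \lambda_{ij}=-\lambda_{ji},
\end{equation}
with $\lambda$ renormalised at $m_\phi$. We set the Higgs portal coupling to zero, and neglect $V_{td}$ and powers of light fermion masses over $m_W$. We write $s_W,c_W$ for the sine and cosine of the weak angle and define
\begin{equation}
X=\lambda^\dagger\lambda,\qquad \epsilon_{ij}=\frac{X_{ij}}{16\pi^2m_\phi^2},\qquad L_{W,Z}=\ln\frac{m_\phi^2}{m_{W,Z}^2}.
\end{equation}
In particular, $X_{e\mu}=\lambda_{13}^*\lambda_{23}$.

\subsection{$\ell\to\ell'\nu\nu$}

Tree-level exchange gives a flavour-antisymmetric four-lepton operator with anomalous dimension $(3g_1^2-9g_2^2)/16\pi^2$~\cite{AJMT}. Penguin mixing does not affect these decays at zero momentum transfer. The relative shift of the amplitude is thus
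\begin{equation}
\delta(\ell_i\to\ell_j\nu\nu)=\frac{|\lambda_{ij}|^2}{4\sqrt2G_Fm_\phi^2}\left[1+\frac{9g_2^2-3g_1^2}{32\pi^2}L_W\right].
\label{delta}
\end{equation}

\subsection{$\ell\to\ell'\gamma$}

Including the two-loop logarithms (Appendix~\ref{AppDipole}), we find
\begin{equation}
\Gamma[\ell_j\to\ell_i\gamma]=\frac{\alpha\,m_j^5}{576}|\epsilon_{ij}|^2\eta_j^2,\qquad
\eta_j=1+\frac{6g_2^2-8g_1^2}{16\pi^2}L_W-\frac{2\alpha}{\pi}\ln\frac{m_W^2}{m_j^2}.
\label{eta}
\end{equation}
The last term is the known QED logarithm~\cite{QED}. Eliminating the couplings with Eq.~\eqref{delta} gives
\begin{equation}
\frac{{\rm Br}[\tau\to e\gamma]}{{\rm Br}[\tau\to e\nu\nu]}=\frac{\alpha}{24\pi}\,\delta(\mu\to e\nu\nu)\,\delta(\tau\to\mu\nu\nu)
\left[1+\frac{3g_2^2-13g_1^2}{32\pi^2}L_W-\frac{2\alpha}{\pi}\ln\frac{m_W^2}{m_\tau^2}\right]^2,
\label{taue}
\end{equation}
and similarly for the other flavours. The electroweak logarithms nearly cancel in this relation.

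\subsection{$\mu\to e$ conversion}

We define the vector couplings by $\mathcal L_{\rm eff}=\epsilon_{e\mu}\sum_qc_q\,(\bar e\gamma^\mu P_L\mu)(\bar q\gamma_\mu q)$, with $c_p=2c_u+c_d$ and $c_n=c_u+2c_d$. In terms of the positive overlap integrals of Ref.~\cite{KKO},
\begin{equation}
\Gamma^N_{\mu\to e}=4m_\mu^5|\epsilon_{e\mu}|^2\mathcal A_N^2,\qquad
\mathcal A_N=c_pV_N^p+c_nV_N^n+\frac{e\,\eta_\mu}{96}D_N .
\label{rate}
\end{equation}
At one loop $c_q=-e^2Q_q/18$, so the two photon form factors interfere destructively (Appendix~\ref{AppPhoton}).

At two loops $c_q=c_q^{\rm box}-e^2Q_q\,\rho/18$, where $\rho$ is the same for all quarks. Our main result (Appendix~\ref{AppBox}) is
\begin{equation}
c_q^{\rm box}=-\frac{g_2^4}{128\pi^2}\left[I_q+\frac{1-4s_W^2|Q_q|}{2c_W^4}\left(I_{\chi\chi}-4s_W^2I_{\chi S}+4s_W^4I_{SS}\right)
+\frac{4s_W^2|Q_q|}{c_W^2}\left(\bar I_{\chi S}-2s_W^2\bar I_{SS}\right)\right].
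\label{main}
\end{equation}
The three terms come from $WW$, $ZZ$ and $\gamma Z$ exchange. The loop functions are given for any mass in Eq.~\eqref{MB}. Up to relative corrections of order $m_Z^2/m_\phi^2$, they are
\begin{equation}
\begin{aligned}
I_u&=\tfrac12L_W^2+\tfrac43L_W+\tfrac{\pi^2}{3}-\tfrac{19}{18}, &
I_d&=\tfrac12L_W^2+\tfrac13L_W+\tfrac{\pi^2}{3}+\tfrac19,\\
I_{\chi\chi}&=\tfrac12L_Z^2+\tfrac56L_Z+\tfrac{\pi^2}{3}-\tfrac{17}{36}, &&\\
I_{\chi S}&=\tfrac14L_Z^2-\tfrac14L_Z+\tfrac{\pi^2}{4}-\tfrac49, &
\bar I_{\chi S}&=\tfrac14L_Z^2+\tfrac14L_Z+\tfrac{\pi^2}{4}-\tfrac7{36},\\
I_{SS}&=\tfrac16L_Z+\tfrac{13}{12}-\tfrac{\pi^2}{12}, &
\bar I_{SS}&=\tfrac16L_Z+\tfrac54-\tfrac{\pi^2}{12}.
\end{aligned}
\label{Is}
\end{equation}
Since $\rho$ drops out of $c_n$, Eq.~\eqref{main} gives the complete neutron coupling at the first order at which it is nonzero.

For the charge-radius factor $\rho$ we obtain the leading logarithms (Appendix~\ref{AppPhoton}),
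\begin{align}
\rho={}&1-\frac{15g_2^2-2g_1^2}{32\pi^2}L_W^2
+\frac{3}{16\pi^2}\left(4|\lambda_{12}|^2+2|\lambda_{13}|^2+2|\lambda_{23}|^2\right)\ln\frac{m_\phi^2}{m_\mu^2}\nonumber\\
&+\frac{3}{16\pi^2}\left(|\lambda_{13}|^2+|\lambda_{23}|^2-|\lambda_{12}|^2\right)\ln\frac{m_\phi^2}{m_\tau^2}.
\label{rho}
\end{align}
We have not calculated the single gauge logarithms in $\rho$, nor the non-logarithmic two-loop terms in $\rho$ and $\eta_j$.

\subsection{$\ell\to\ell'\ell''\ell''$}

An operator with four left-handed charged leptons is flavour symmetric. The $O(\lambda^2)$ diagrams in which $\phi$ joins two different lepton lines are flavour antisymmetric and cannot generate it, so the $W$ box carries over from the down quark. For $\lambda_{13}=0$, it adds $-g_2^4I_d/64\pi^2$ to the one-loop coefficient $e^2/18-(|\lambda_{12}|^2+|\lambda_{23}|^2)/4$ of $\epsilon_{e\tau}(\bar e\gamma^\mu P_L\tau)(\bar\mu\gamma_\mu P_L\mu)$. At 1~TeV this is as large as the photon penguin. It is only a percent-level correction for the large couplings at which $\tau\to e\mu\mu$ is observable~\cite{CKMP}.

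\section{Phenomenology}
\label{Pheno}

We use $m_W=80.37$~GeV, $s_W^2=1-m_W^2/m_Z^2=0.2232$, $g_2^2=0.4262$, $g_1^2=0.1225$ and $e^2=4\pi/137.04$. The nuclear input~\cite{KKO} is $(D,V^p,V^n)=(0.0362,0.0161,0.0173)$ for Al and $(0.189,0.0974,0.146)$ for Au. The capture rates are $4.6\times10^{-19}$~GeV and $8.7\times10^{-18}$~GeV, as in Ref.~\cite{CKMP}. Equation~\eqref{main} becomes
\begin{equation}
\begin{aligned}
c_p^{\rm box}&=-1.438\times10^{-4}\,(2.33L_W^2+4.28L_W+12.8),\\
c_n&=-1.438\times10^{-4}\,(2.30L_W^2+3.50L_W+13.4).
\end{aligned}
\end{equation}
At 1~TeV both are about $-0.013$, compared with the one-loop values $c_p=-0.0051$ and $c_n=0$.

For small couplings, $\lambda$ cancels in the ratio
\begin{equation}
R_N=\frac{{\rm Br}[\mu\to e,N]}{{\rm Br}[\mu\to e\gamma]}=\frac{2304}{\alpha}\,\frac{\Gamma_\mu}{\Gamma_N^{\rm capt}}\,\frac{\mathcal A_N^2}{\eta_\mu^2},
\qquad \mathcal A_{\rm Al}=-10^{-5}\,(0.950L_W^2+1.75L_W+3.78).
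\label{R}
\end{equation}
At one loop, $10^5\mathcal A_{\rm Al}=-8.2+11.4$ and $R_{\rm Al}=2.1\times10^{-4}$. Table~\ref{Tab} shows that the boxes exceed either photon term separately already at 300~GeV. They raise $R_{\rm Al}$ by a factor of about 20 there, 130 at 1~TeV and 1000 at 10~TeV.

The published one-loop formulae differ from ours. Reference~\cite{FHS} has the same two magnitudes but adds them, which gives $R_{\rm Al}=7.9\times10^{-3}$. Reference~\cite{CKMP} omits the dipole and has a rate normalisation four times that of Ref.~\cite{KKO}, which gives $5.5\times10^{-3}$. Our four values of $R_{\rm Al}$ are $0.6$, $3.6$, $11$ and $29$ times the larger of these.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
$m_\phi$ [TeV] & 0.3 & 1 & 3 & 10\\ \hline
$10^5\mathcal A_{\rm Al}$, boxes & $-18.9$ & $-43.9$ & $-78.0$ & $-127.6$\\
$10^5\mathcal A_{\rm Al}$, photon & 3.9 & 7.1 & 11.7 & 18.5\\
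$R_{\rm Al}$ & 0.0050 & 0.028 & 0.088 & 0.23\\
$R_{\rm Au}$ & 0.018 & 0.090 & 0.27 & 0.69\\
largest allowed ${\rm Br}[\mu\to e,{\rm Al}]$ & $7\times10^{-16}$ & $4\times10^{-15}$ & $1.3\times10^{-14}$ & $3.4\times10^{-14}$\\
gain over final MEG II sensitivity & 5 & 28 & 88 & 230
\end{tabular}
\end{ruledtabular}
\caption{Two-loop predictions for small $\lambda_{ij}$. The last two rows use the limit and sensitivities quoted in the Introduction.\label{Tab}}
\end{table}

To estimate the omitted terms, we change $m_\phi$ by a factor of two in the gauge logarithm of Eq.~\eqref{rho}. This moves $\mathcal A_{\rm Al}$ by at most $10\%$. Allowing similar amounts for higher orders and nuclear input, we assign about $30\%$ to $R_{\rm Al}$. This is an estimate, not a bound.

With the one-loop ratio $2.1\times10^{-4}$, the MEG~II limit would restrict conversion to $3\times10^{-17}$, below the reach of Mu2e and COMET. At two loops, a TeV-scale scalar can give a rate well above the expected Mu2e Run~I limit of $6.2\times10^{-16}$~\cite{Mu2e}. Moreover, $R_N$ grows monotonically with $m_\phi$. For small couplings, observing both processes would thus indicate the scalar mass even if it lies beyond the LHC.

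We now turn to the LFU scenario of Ref.~\cite{CKMP}. We do not refit the data, and take $\delta(\mu\to e\nu\nu)=6.5\times10^{-4}$ and $\delta(\tau\to\mu\nu\nu)=3\times10^{-3}$ as a benchmark of the size considered there. The correlations between LFU violation and LFV become
\begin{equation}
\begin{aligned}
{\rm Br}[\tau\to e\gamma]&=1.6\times10^{-5}\,\delta(\mu\to e\nu\nu)\,\delta(\tau\to\mu\nu\nu),\\
{\rm Br}[\mu\to e,N]&=8.4\times10^{-5}\,R_N\,\delta(\tau\to e\nu\nu)\,\delta(\tau\to\mu\nu\nu).
\end{aligned}
\end{equation}
The first gives $3.1\times10^{-11}$, which is $8\%$ below the one-loop value. In the second, the Yukawa terms of Eq.~\eqref{rho} add to the boxes and raise $R_{\rm Al}$ to $0.03$ at 1~TeV and $0.15$ at 3~TeV. The scenario needs a small $\lambda_{13}$, and MEG~II requires $|\lambda_{13}/\lambda_{23}|<1.4\times10^{-2}$. Conversion will probe this ratio down to $1.6\times10^{-3}$ at 1~TeV and $7\times10^{-4}$ at 3~TeV.

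\section{Conclusions}

We have extended the LFV predictions of the singly charged scalar singlet to two loops. The relation between LFU violation and $\ell\to\ell'\gamma$ receives only moderate corrections. By contrast, $\mu\to e$ conversion is dominated by electroweak boxes that couple almost equally to protons and neutrons, and Eq.~\eqref{main} gives them in full. They make Mu2e and COMET more sensitive to the model than MEG~II throughout $0.3$--$10$~TeV, and they make the ratio of the two rates depend on $m_\phi$. The same diagrams occur in neutrino mass models that contain this scalar. The subleading two-loop terms of the photon form factors remain to be calculated. The collider bounds of Ref.~\cite{CKMP} are not affected.

\appendix

\section{Two-Loop Boxes}
\label{AppBox}

We set $m_\phi=1$, $D_\mu=\partial_\mu+iqA_\mu$ and $\int_l=\int d^4l/(i\pi^2)$, and suppress flavour indices. A lepton doublet fluctuates into $S=\phi^-$ and a massless antilepton doublet $\chi=(\chi^+,\chi^0)$ of hypercharge $1/2$. In a gauge background, this adds $\epsilon\,\bar L\,[\int_l\Delta_\chi\Delta_S]\,L$ to the Lagrangian. The free propagators are $1/\slashed l$ and $1/(l^2-1)$. A Pauli--Villars partner of $S$ regulates this loop gauge invariantly, so we can use four-dimensional Dirac algebra.

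\subsection{Reduction to a Compton tensor}

We work in the background-field Feynman gauge~\cite{BFM}. Without Yukawa or portal couplings, no Higgs or Goldstone boson attaches to the $L$, $\chi$ or $S$ lines. All propagators and vertices in the irreducible two-loop $Z\bar e\mu$ vertex therefore conserve $T_3$ and $Q$. The vertex obeys a QED-like Ward identity and cancels against the external self-energies at zero momentum. Hence there is no $Z$ penguin. Diagrams with a one-photon pole are proportional to $Q_q$ by charge universality, and they define $\rho$.

What remains is two-boson exchange. As in Sirlin's treatment of weak boxes~\cite{Sirlin}, it is an integral over a forward Compton tensor. Here that is the $O(\epsilon)$ tensor of the lepton at zero lepton momentum and boson momentum $k$.

\subsection{$WW$ exchange}

The $W$ does not couple to $S$. With $a=1/\slashed l$ and $b=1/\slashed k$, the coefficient of $\frac12g_2^2\,\epsilon\,W^-_\nu W^+_\mu$ on the lepton line is $\int_lN^{\nu\mu}/(l^2-1)$, where
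\begin{equation}
N^{\nu\mu}=(a\gamma^\nu+\gamma^\nu b)\frac{1}{\slashed l+\slashed k}(\gamma^\mu a+b\gamma^\mu)+\frac{\gamma^\nu b\gamma^\mu}{2l^2}.
\end{equation}
The product contains the diagram with both bosons on $\chi$, the two vertex corrections and the internal self-energy. The last term is the external wave-function correction.

In units of $g_2^2/2$, the quark line is $\gamma_\nu b\gamma_\mu$ for $u_L$ and $-\gamma_\mu b\gamma_\nu$ for $d_L$. After averaging over directions, two left-handed strings reduce as $A\otimes B\to\frac1{16}{\rm Tr}[AB^R]\,\gamma^\alpha\otimes\gamma_\alpha$, where $B^R$ is $B$ in reverse order. Denote this coefficient, for $A=N$, by $w_q/(l^2k^2)$. The traces give
\begin{equation}
w_u=\left(\frac{4l^2}{k^2}+3\right)h_1+\frac{2h_2}{l^2}-2,\qquad
w_d=\frac32-\frac{l^2}{k^2}h_1+\frac{4h_2}{k^2},
\end{equation}
with the angular averages
\begin{equation}
h_1=\left\langle\frac{k\cdot(l+k)}{(l+k)^2}\right\rangle,\qquad
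h_2=\left\langle\frac{(l\cdot k)\;l\cdot(l+k)}{(l+k)^2}\right\rangle .
\end{equation}
After Wick rotation, let $U=-l^2$, $K=-k^2$ and $r=\min(U,K)/\max(U,K)$. The identity $\langle(l+k)^{-2}\rangle=-1/\max(U,K)$ gives $h_2=(k^2-l^2)r/4$. It also gives $h_1=r/2$ for $U>K$ and $h_1=1-r/2$ for $U<K$. Thus
\begin{equation}
(w_u,w_d)=\begin{cases}\left(r+\frac12r^2,\ r\right),&U>K,\\[2pt]
\left(\frac32+2r-2r^2,\ \frac32-\frac12r^2\right),&U<K.\end{cases}
\end{equation}
The $l$ integral converges, so the regulator can be removed. The coefficient of the left-handed quark current is $-\epsilon\,g_2^4I_q/64\pi^2$, where
\begin{equation}
I_q=\int_0^\infty\frac{dK\,G_q(K)}{(K+m_W^2)^2},\qquad G_q(K)=\int_0^\infty\frac{dU\,w_q}{1+U}.
\end{equation}
Its vector part is half of this, which is the first term of Eq.~\eqref{main}.

\subsection{$ZZ$ and $\gamma Z$ exchange}

For neutral bosons, the two orderings on the quark line add up to $2E_{\nu\mu}/k^2$, where $E_{\nu\mu}=\frac12(\gamma_\nu\slashed k\gamma_\mu-\gamma_\mu\slashed k\gamma_\nu)$. Only the part of the lepton tensor proportional to $E^{\nu\mu}$ then contributes, and we write it as $\frac43\,\epsilon\,G\,E^{\nu\mu}/k^2$. If the two bosons have couplings $q$ and $q'$, with $q_\ell=q_\chi+q_S$, then
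\begin{equation}
G=q_\chi q'_\chi G_{\chi\chi}+(q_\chi q'_S+q_Sq'_\chi)G_{\chi S}+q_Sq'_SG_{SS}.
\label{Gneutral}
\end{equation}
The previous calculation gives $G_{\chi\chi}=(G_u+G_d)/2$.

For the other two functions we need the self-energy $\Sigma\,\slashed k$ and the $\gamma^\mu$ coefficients $v_{\chi,S}$ of the vertices with the boson on $\chi$ or $S$. We subtract all three at $k=0$; the subtractions cancel the wave-function term by the Ward identity. With $\omega=y(1-y)K$, Feynman parameters give
\begin{equation}
\begin{aligned}
\Sigma&=-\int_0^1dy\,(1-y)\ln(1+yK),\qquad
v_S=\int_0^1dy\int_y^1dx\,\ln\left(1+\frac\omega x\right),\\
v_\chi&=\int_0^1dy\int_0^{1-y}dx\left[\ln\left(1+\frac\omega x\right)+\frac{\omega}{x+\omega}\right]
=-\Sigma+2\int_0^1dy\,\omega\ln\left(1+\frac1{yK}\right).
\end{aligned}
\end{equation}
Diagrams with both bosons on $S$ contain a single Dirac matrix and have no $E$ part. The diagram with one boson on each line is
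\begin{equation}
-\int_l\frac{(2l+k)^\nu\,(\slashed l+\slashed k)^{-1}\gamma^\mu a}{(l^2-1)\,[(l+k)^2-1]}\ \supset\ J\,E^{\nu\mu},\qquad
J=\int_0^1dy\int_0^ydx_1\int_0^{1-y}\frac{dx_2}{x_1+x_2+\omega}.
\end{equation}
Collecting terms,
\begin{equation}
G_{\chi S}=\tfrac32\left(\Sigma+v_\chi+v_S-\tfrac12KJ\right),\qquad G_{SS}=\tfrac32\left(\Sigma+2v_S\right).
\end{equation}

The angular average of $E^{\nu\mu}\otimes E_{\nu\mu}$ is $\pm\frac32k^2\,\gamma^\alpha\otimes\gamma_\alpha$ for left- and right-handed quarks, whose couplings we call $q_{L,R}$. Summing over ordered boson pairs with a symmetry factor $1/2$ gives
\begin{equation}
c_q\supset-\frac1{16\pi^2}\sum_{V,V'}\left(q_Lq_L'-q_Rq_R'\right)\int_0^\infty\frac{dK\,G}{(K+m_V^2)(K+m_{V'}^2)}.
\end{equation}
The $\gamma\gamma$ term drops out of the vector coupling. For the photon, $(q_\chi,q_S)=(0,-g_2s_W)$. For the $Z$, $(q_\chi,q_S)=(g_2/c_W)(-\frac12,s_W^2)$. These values give the remaining terms of Eq.~\eqref{main}, where $I$ has the kernel $1/(K+m_Z^2)^2$ and $\bar I$ has the kernel $1/[K(K+m_Z^2)]$.

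\subsection{The last integration}

Define $\mathcal M[G]=\frac{\sin\pi z}{\pi}\int_0^\infty dK\,K^{z-2}G$ for $0<{\rm Re}\,z<1$. Mellin inversion gives, with $L=L_W$ or $L_Z$,
\begin{equation}
\{I,\bar I\}=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{dz}{2\pi i}\,\frac{\pi^2e^{zL}}{\sin^2\pi z}\,\{1-z,\,1\}\,\mathcal M[G].
\label{MB}
\end{equation}
With $\beta=1/[(2-z)(3-z)]$ and Euler's function $B$, the transforms are
\begin{equation}
\begin{aligned}
\mathcal M[G_u]&=\frac1z+\frac{1}{2(1+z)}+\frac{3}{2(1-z)}+\frac{2}{2-z}-\frac{2}{3-z}&&=\frac1z+\frac73+\frac{23}{18}z+\dots,\\
\mathcal M[G_d]&=\frac1z+\frac{3}{2(1-z)}-\frac{1}{2(3-z)}&&=\frac1z+\frac43+\frac{13}{9}z+\dots,\\
\mathcal M[\Sigma]&=-\frac{\beta}{1-z}&&=-\frac16-\frac{11}{36}z+\dots,\\
\mathcal M[\Sigma+v_\chi]&=\frac{2\beta}{z}&&=\frac1{3z}+\frac5{18}+\frac{19}{108}z+\dots,\\
\mathcal M[v_S]&=\frac{B(2-z,2-z)-\beta}{z(1-z)}&&=\frac5{36}+\left(\frac{41}{72}-\frac{\pi^2}{36}\right)z+\dots,\\
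\mathcal M[KJ]&=\frac{B(1-z,1-z)-2B(2,1-z)}{z(1+z)}&&=\frac12+\left(\frac74-\frac{\pi^2}{6}\right)z+\dots
\end{aligned}
\end{equation}
We close the contour to the left. If $\mathcal M=n_{-1}/z+n_0+n_1z+\dots$, the pole at $z=0$ gives
\begin{equation}
\bar I=n_{-1}\left(\tfrac12L^2+\tfrac{\pi^2}3\right)+n_0L+n_1,\qquad I=\bar I-n_{-1}L-n_0,
\end{equation}
which is Eq.~\eqref{Is}. The other poles give the power corrections. The one at $z=-1$ changes $I_u+I_d$ by $0.5\%$ at 300~GeV.

\section{Photon Penguin}
\label{AppPhoton}

\subsection{Sign of the one-loop interference}

Let $p$ and $p'$ be the muon and electron momenta and $k=p'-p$. The photon attaches to $S$, giving
\begin{equation}
q_S\,\epsilon\int_l\frac{(p+p'-2l)^\mu\,a}{[(p-l)^2-1]\,[(p'-l)^2-1]}.
\end{equation}
At second order in the momenta, the integrals over the Feynman simplex are $\int xy/(x+y)=1/18$ and $\int x(1-x-y)/(x+y)=1/12$. The external self-energy adds $q_S\epsilon\,m_\mu^2\gamma^\mu/6$. Dropping $k^\mu$ terms, the sum is
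\begin{equation}
q_S\,\epsilon\;\bar u_e\left[\left(\frac{m_\mu^2}{12}-\frac{k^2}{18}\right)\gamma^\mu P_L-\frac{m_\mu}{12}(p+p')^\mu P_R\right]u_\mu .
\end{equation}
For a muon at rest in a static field, $k^2=-m_\mu^2$, $(p+p')^0=2m_\mu$ and $P_Ru_\mu=\gamma^0P_Lu_\mu$. The time component is then proportional to $\frac1{18}-\frac1{12}$. The $k^2$ term gives $c_q=-e^2Q_q/18$, and in this plane-wave limit $D=8eV^p$. This fixes the relative sign in Eq.~\eqref{rate}. The same sign is found in the scotogenic model~\cite{TV}.

\subsection{Leading logarithms and a check of the boxes}

Let $C=X/4m_\phi^2$ and $t=\ln(\mu/m_\phi)/16\pi^2$, with a dot denoting $d/dt$. The tree-level operator mixes into $a_B(\bar L\gamma_\mu L)j_Y^\mu+a_W(\bar L\gamma_\mu\tau^aL)j^{a\mu}$. Here $j_Y$ and $j^a$ are the full fermion and Higgs currents with generators $Y$ and $\tau^a$. For off-diagonal flavour indices, the RGEs of Ref.~\cite{AJMT} read
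\begin{equation}
\dot a_B=-\tfrac43g_1^2\left(C-\tfrac12a_B+3a_W\right)+\tfrac{41}3g_1^2a_B,\qquad
\dot a_W=-\tfrac23g_2^2\left(C+\tfrac12a_B+a_W\right)+\tfrac73g_2^2a_W .
\end{equation}
The terms accompanying $C$ come from exchange contractions of identical leptons.

After the $Z$ is integrated out, these operators give $\epsilon\,c_q=e^2Q_q\,\xi$, with $\xi=a_B/g_1^2-2a_W/g_2^2$. Using $\dot g_1=\frac{41}6g_1^3$ and $\dot g_2=-\frac{19}6g_2^3$, we find $\dot\xi=\frac43a_B-20a_W$. The absence of $C$ here is the one-loop cancellation. Inserting $a_B=-\frac43g_1^2Ct$ and $a_W=-\frac23g_2^2Ct$ yields $\xi=(\frac{20}3g_2^2-\frac89g_1^2)Ct^2$. At $t=-L_W/32\pi^2$, this is the gauge term in Eq.~\eqref{rho}.

The remaining, non-universal terms of the RGEs are
\begin{equation}
\dot C^{(1)}_{lq}\supset9g_2^2C^{(3)}_{lq}-g_1^2C^{(1)}_{lq},\qquad
\dot C^{(3)}_{lq}\supset3g_2^2C^{(1)}_{lq}-g_1^2C^{(3)}_{lq},\qquad
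\dot C_{lu,ld}\supset6Y_{u,d}\,g_1^2C_{lu,ld}.
\end{equation}
Inserting the same first-order solution gives
\begin{equation}
c_q\supset-\frac{L_W^2}{512\pi^2}\left[3g_2^4-(1-4|Q_q|)\,g_1^4\right].
\end{equation}
This agrees with the double logarithm of Eq.~\eqref{main}, which was obtained without RGEs.

Finally, the one-loop scalar box is $-(\bar\ell X\gamma^\mu P_L\ell)^2/(128\pi^2m_\phi^2)$. Closing a loop of flavour $n$ selects
\begin{equation}
C_n=-\frac{X_{e\mu}X_{nn}+X_{en}X_{n\mu}}{64\pi^2m_\phi^2}.
\end{equation}
The standard QED penguin mixing adds $e^2Q_qC_n\ln(m_\phi^2/\bar m_n^2)/24\pi^2$ to $\epsilon\,c_q$, where $\bar m_n=\max(m_n,m_\mu)$. The sum over $n$ gives the Yukawa terms in Eq.~\eqref{rho}.

\section{Dipole Logarithms}
\label{AppDipole}

Logarithms of $m_\phi/m_W$ arise when the virtual gauge boson is soft compared with $m_\phi$. In that region, the $\phi$ loop reduces to local operators plus the closed light loop $-\int_l\Delta_\chi$.

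Among the local operators, only the dipoles mix into dipoles at one loop~\cite{AJMT}. One-loop matching~\cite{BS} gives $(C_{eB},C_{eW})=-\frac{\epsilon\,y_\ell}{24}(g_1d_B,g_2d_W)$, with $d_B=2$ and $d_W=1$. The photon dipole is $d_B-d_W$. Dividing the RGEs by the running gauge and Yukawa couplings gives
\begin{equation}
\dot d_B=\tfrac{19}2g_1^2d_B-\tfrac32g_2^2d_W,\qquad
\dot d_W=\left(\tfrac92g_2^2+4g_1^2\right)d_W-\tfrac12g_1^2d_B .
\end{equation}
This contributes $(3g_2^2-8g_1^2)L_W/16\pi^2$ to $\eta_j$.

For the light loop, take a constant field $f_{\mu\nu}=-eF_{\mu\nu}$ and set $\Phi=\sigma^{\mu\nu}f_{\mu\nu}$. The one-loop dipole is $\frac\epsilon{24}\bar\ell\{\slashed p,\Phi\}\ell$. A constant field induces no vacuum current, so a $W$ or $Z$ must connect the loop to the lepton line. The loop generates the vertex $-\epsilon\frac{g_2}{\sqrt2}\,\bar\ell\,\Gamma^\nu\nu\,W^-_\nu$. With $\Lambda(k^2)=-\ln(-k^2)$, and up to a polynomial,
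\begin{equation}
\Gamma^\nu=\int_l\frac{1}{\slashed l+\slashed k}\gamma^\nu\left[\frac1{\slashed l}-\frac{\{\slashed l,\Phi\}}{4l^4}\right]
=\frac\Lambda3(k^2\gamma^\nu-\slashed kk^\nu)+\frac\Lambda8[\gamma^\nu,\Phi]+\frac{\slashed k\gamma^\nu\{\slashed k,\Phi\}}{8k^2}.
\end{equation}
Let $\Pi=iD$, so that $[\Pi_\mu,\Pi_\nu]=-if_{\mu\nu}$, and let $\mathcal O_{\mu\nu}=\Pi^2g_{\mu\nu}-2if_{\mu\nu}$ be the $W$ kinetic operator. The covariantly transverse expression
\begin{equation}
\tfrac13\gamma^\mu\left[\mathcal O\Lambda(\mathcal O)-\Pi\,\Lambda(\Pi^2)\,\Pi\right]_{\mu\nu}
\label{cov}
\end{equation}
reproduces both logarithms. Its only other non-polynomial term is $-\frac i3\gamma^\mu(f_{\mu\alpha}k^\alpha k_\nu+k_\mu k^\alpha f_{\alpha\nu})/k^2$.

Expression~\eqref{cov} gives no dipole logarithm. Its $\Pi_\mu\Pi_\nu$ part acts as a derivatively coupled scalar and is suppressed by further lepton masses. In the other part, we replace $\Lambda(\mathcal O)$ by $\int_0^1ds/(s-\mathcal O)$, which at leading power alters only momenta of order $m_\phi$ and above. Including the $W$ propagator, we obtain
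\begin{equation}
-\int_0^1\frac{ds}{s-m_W^2}\left[\frac{s}{\mathcal O-s}-\frac{m_W^2}{\mathcal O-m_W^2}\right].
\end{equation}
The one-loop dipole from a propagator $1/(\mathcal O-s)$ is finite and proportional to $1/s$, so the two terms cancel. The same argument removes the entire $Z$ contribution, since its loop contains only the neutral $\chi^0$.

The remainder $\Delta\Gamma^\nu$ has its polynomial part fixed by $k_\nu\Delta\Gamma^\nu=0$. Splitting vectors and $\Phi$ into parts orthogonal to $k$ and the rest, we find
\begin{equation}
\Delta\Gamma^\nu=\alpha_1\gamma_\perp^\nu\Phi_\perp+\alpha_2\Phi_\perp\gamma^\nu_\perp-\tfrac18\{\gamma_\perp^\nu,\Phi_\parallel\},\qquad
\alpha_1=-\tfrac7{24},\quad\alpha_2=-\tfrac5{24}.
\end{equation}
Its anticommutator terms have the $2:1$ ratio of longitudinal to transverse parts known for the anomalous triangle~\cite{Vainshtein}. The contribution to the Lagrangian is
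\begin{equation}
-\frac{\epsilon g_2^2}{32\pi^2}\int_k\frac{\bar\ell\,\Delta\Gamma^\nu(\slashed p-\slashed k)^{-1}\gamma_\nu\,\ell}{k^2-m_W^2}
\ \to\ -\frac{\epsilon g_2^2L_W}{32\pi^2}\,\bar\ell\left\langle\Delta\Gamma^\nu(\slashed p_\perp-\slashed p_\parallel)\gamma_\nu\right\rangle\ell .
\end{equation}

To extract the $\{\slashed p,\Phi\}$ term, put $k$ along an axis. Then average over the twelve ways of choosing an axis for $p$ and an orthogonal coordinate plane for $f$. The coefficient of $\slashed p\,\Phi$ is $3\alpha_1-\alpha_2$ in three cases, $3\alpha_2-\alpha_1$ in three and zero in six. The average is therefore $\frac14(\alpha_1+\alpha_2)\{\slashed p,\Phi\}=-\frac18\{\slashed p,\Phi\}$. The mirror diagram doubles this and cancels the commutator term, so the light loop contributes $3g_2^2L_W/16\pi^2$ to $\eta_j$. Adding the local part and the QED running gives Eq.~\eqref{eta}.

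\end{document}
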